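\documentclass[10pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathfrak F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\Div}{div}
\title{\bfseries On the regularity of the free boundary\\ in the Cahn--Hilliard equation\\ with double obstacle potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

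\begin{document}
\maketitle

\begin{abstract}
Solutions of the Cahn--Hilliard equation with double obstacle potential can take the values $\pm1$ on sets with interior. The boundaries of these pure phases are the free boundaries of a fourth order problem without comparison principle. We prove in every dimension that flat free boundaries are $C^\infty$ in space and H\"older continuous in time, and that the chemical potential is bounded near them. For every weak solution in dimension $d=2,3$, and for all times outside a set of Hausdorff dimension at most $(d-2)/4$, this regularity holds in a space-time neighbourhood of each nondegenerate free boundary point at which the pure phase has positive upper density.
\end{abstract}

\section{Introduction}

This paper is about the boundaries of the pure phases in the system
\begin{subequations}\label{CH}
\begin{alignat}{2}
&\partial_t\phi=\Delta\mu &&\quad\text{in }\Omega\times(0,\infty),\label{CH:1}\\
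&\mu+\Delta\phi+\phi\in\partial I_{[-1,1]}(\phi) &&\quad\text{in }\Omega\times(0,\infty),\label{CH:2}\\
&\partial_{\mathbf n}\phi=\partial_{\mathbf n}\mu=0 &&\quad\text{on }\partial\Omega\times(0,\infty),\\
&\phi|_{t=0}=\phi_0 &&\quad\text{in }\Omega,
\end{alignat}
\end{subequations}
posed in a bounded domain $\Omega\subset\R^d$. The unknowns are the phase field $\phi$ and the chemical potential $\mu$, and all physical constants have been scaled to one. The inclusion \eqref{CH:2} requires $|\phi|\le1$. It further says that $\mu+\Delta\phi+\phi$ is zero where $|\phi|<1$, nonnegative where $\phi=1$, and nonpositive where $\phi=-1$. The pure phases and the free boundary are
\[
\Lambda_\pm(t):=\{\phi(\cdot,t)=\pm1\},\qquad \Gamma(t):=\Omega\cap\big(\partial\Lambda_+(t)\cup\partial\Lambda_-(t)\big).
\]
We ask whether $\Gamma(t)$ is a smooth moving hypersurface near the points where a pure phase is not infinitesimally thin.

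\subsection{Background of the problem}

\paragraph{The double obstacle potential.}
The Cahn--Hilliard equation \cite{CH} describes the separation of a binary mixture. The double obstacle potential appears in the work of Oono and Puri \cite{OP}, and it is the deep quench limit of the logarithmic potential \cite{EL}. Blowey and Elliott \cite{BE1,BE2} established well-posedness, Sobolev regularity and convergence of finite element approximations for \eqref{CH}; see also \cite{KNP}. One attraction of the model is that the diffuse interface $\{|\phi|<1\}$ ends at a sharp boundary. As far as we know, the smoothness of this boundary and its continuity in time have not been established.

\paragraph{Obstacle problems of second order.}
For the classical obstacle problem and the one-phase Stefan problem, the corresponding question was answered by Caffarelli \cite{Caf77} and by Kinderlehrer and Nirenberg \cite{KN}. The elliptic theory can be applied to \eqref{CH:2} at a fixed time. If $d\le3$, then $\mu(t)\in H^3_{\rm loc}\subset C^{1,1/2}_{\rm loc}$ for almost every $t$, which gives $C^{2,1/2}$ regularity of $\Gamma(t)$ near its regular points. A further derivative would require more information on $\Delta\mu=\partial_t\phi$. The estimates obtained in this way are not uniform in $t$, so they do not show that the free boundary is a hypersurface during any interval of time.

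\paragraph{Problems without comparison principle.}
The biharmonic obstacle problem was studied by Caffarelli and Friedman \cite{CF}, and its parabolic version by Novaga and Okabe \cite{NO}. Aleksanyan \cite{Ale} proved $C^{1,\alpha}$ regularity of flat free boundaries for the stationary biharmonic problem, assuming that the non-coincidence set is non-tangentially accessible. Her proof is an improvement of flatness in Sobolev norms, a technique that Andersson \cite{And} used for the Signorini system. Our proof belongs to the same family; compare also the viscosity approach of De Silva \cite{DS}.

\subsection{Results and strategy}

Theorem~\ref{THM:FLAT} states that a solution which is close to a half-space profile in $L^2$ norms has a free boundary that is smooth in space and H\"older continuous in time. No geometric property of the pure phase is assumed. Theorem~\ref{THM:CH} applies this to every weak solution of \eqref{CH} for $d=2,3$, outside a small set of times. We do not describe the points of zero density, the degenerate points or the exceptional times.

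The main difficulty is that \eqref{CH:1} reduces to $\Delta\mu=0$ inside a pure phase. There $\mu$ reacts at once to distant events and gains no regularity in time. Our energy estimate controls $\mu$ only in $L^2$ with respect to time, and such control deteriorates on shorter time intervals. We therefore improve the flatness at all points of the free boundary simultaneously, and carry the information into the pure phase by the maximum principle for $x\mapsto\norm{\mu(x,\cdot)-c}_{L^2(I)}$. This needs exact harmonicity, so thin fingers of the mixed region must be excluded at each step. That is done in Lemma~\ref{LEM:ZERO}. Its iteration is of the type used for thin film equations \cite{Ber,DGG}, but the superlinear gain comes from Harnack's inequality for $\mu$. Higher regularity follows from a hodograph transformation in the spirit of \cite{KN} and a Schauder estimate proved by Simon's scaling method \cite{Sim}.

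\section{Preliminaries}

\subsection{Notation}
Let $d\ge2$. We write $x=(x',x_d)$ and $Q_r(x,t):=B_r(x)\times(t-r^4,t+r^4)$, and we omit the centre if it is the origin. A set in the subscript of a norm indicates the \emph{averaged} $L^2$ norm,
\[
\norm{w}_{D}:=\Big(\frac1{|D|}\int_D|w|^2\Big)^{1/2}.
\]
Suprema in time are essential suprema. Unless the context shows a further dependence, $C$ and $c$ are positive constants depending only on $d$. We fix $\alpha:=1/5$.

\subsection{Assumptions and known results}
The following assumption is needed only in Section~\ref{SEC:CH}.
\begin{enumerate}[label=(A)]
\item\label{A} The domain $\Omega\subset\R^d$, $d\in\{2,3\}$, is bounded and smooth. The datum $\phi_0\in H^1(\Omega)$ satisfies $|\phi_0|\le1$ and has mean value in $(-1,1)$.
\end{enumerate}
Besides linear elliptic and parabolic theory (see \cite{Sol} for higher order Schauder estimates), we use two known results.
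\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} \cite{BE1}. Under \ref{A}, system \eqref{CH} has a unique global weak solution. It conserves the mean of $\phi$, and for $0<\tau<T$,
\[
\phi\in L^\infty(\tau,T;H^2(\Omega)),\quad \partial_t\phi\in L^2(\tau,T;H^1(\Omega)),\quad \mu\in L^\infty(\tau,T;H^1(\Omega)).
\]
In particular, $\phi$ is continuous on $\overline\Omega\times(0,\infty)$.
\item\label{K2} \cite{Caf77,Bla}. Let $u\ge0$ solve $\Delta u=f\chi_{\{u>0\}}$ near $x_0\in\partial\{u>0\}$, where $f$ is H\"older continuous and $f(x_0)>0$. If $\{u=0\}$ has positive upper Lebesgue density at $x_0$, then there is a unit vector $\nu$ such that $r^{-2}u(x_0+rx)\to\frac12f(x_0)(\nu\cdot x)_+^2$ locally uniformly as $r\to0$.
\end{enumerate}

\subsection{Weighted H\"older spaces}
Here we use variables $y=(y',z)$ and $t$. For $Z=(y',z,t)$ with $z\neq0$, let $w^Z$ be the restriction of $w$ to $Q_{|z|/2}(Z)$, with the variables rescaled to $Q_1$. For an integer $m\ge0$ and $\sigma\in\{\alpha-1,\alpha,\alpha+1\}$, set
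\[
[w]_{m,\sigma}:=\sup_Z|z|^{-\sigma}\inf_p\norm{(w-p)^Z}_{m+\alpha},\qquad
\norm{w}_{m,\sigma}:=[w]_{m,\sigma}+\sum_{0\le i<\sigma}\sup|D^iw|.
\]
The infimum is over polynomials in $y$ of degree less than $\sigma$, with $p=0$ if $\sigma<0$. For $z>0$, the norm $\norm\cdot_{m+\alpha}$ is that of $C^{m+\alpha,(m+\alpha)/4}(Q_1)$. For $z<0$, it is that of $L^\infty(-1,1;C^{m+\alpha}(B_1))$. We call the resulting space $\CC^m_\sigma$, also for functions defined only on $\{z>0\}$. For functions supported in $Q_1$ it has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The spaces increase as $m$ or $\sigma$ decreases. A spatial derivative lowers both indices by one, and multiplication by $z$ raises $\sigma$ by one. The product is bounded from $\CC^m_\alpha\times\CC^m_\sigma$ to $\CC^m_\sigma$ for $\sigma\le\alpha$.
\item\label{P2} If $0<\sigma<m$, then $[w]_{m,\sigma}$ is equivalent to $\norm w_{m,\sigma}$ and controls the $C^{\sigma,\sigma/4}$ norm of $w$ on $\{z>0\}$. To see this, sum the differences of the polynomials $p$ along vertical chains of overlapping cylinders.
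\end{enumerate}

\subsection{Linear tools}
Fix $c_*\in(0,1/2)$ with $32c_*(d-1)\le1$. The function $h=c_*|x|-x_d$ satisfies $h\Delta h\le1/16$ and $|\nabla h|\ge1/2$. Hence $w_b:=h^b$ is superharmonic in $\{h>0\}$ for $0<b\le3/4$. On the cone $\KK:=\{x_d\le c_*|x|/2\}$, it is comparable to $|x|^b$.

The next three lemmas are proved in the Appendix.

\begin{lem}\label{LEM:CONE}
Let $0<b\le3/4$ and let $U\subset\KK\cap B_\ell$ be open. Let $s\ge0$ be subharmonic in $U$ and continuous on $\overline U\cap B_\ell$, with $s\le M|x|^b$ on $\partial U\cap B_\ell$. Then
\[
s(x)\le CM|x|^b+C\ell^{-d/2}\norm s_{L^2(U)}\,(|x|/\ell)^{3/4}\qquad\text{in }U\cap B_{\ell/2}.
\]
\end{lem}

\begin{lem}\label{LEM:LIOU}
Let $v,\nabla v,g\in L^2_{\rm loc}(\R^{d+1})$ satisfy, in the sense of distributions,
\begin{equation}\label{LIN}
v=0\ \text{ in }\{x_d<0\},\qquad \Delta v=g\ \text{ in }\{x_d>0\},\qquad \partial_tv+\Delta g=0\ \text{ in }\R^{d+1}.
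\end{equation}
Suppose that, as $R\to\infty$,
\[
R^{-2}\norm v_{Q_R}+\norm g_{Q_R}=O(R^{1/4}),\qquad \norm g_{B_1(-Re_d)\times I}=o(R)
\]
for every bounded interval $I$. Then $g$ is constant, and $v=(x_d)_+(b_0+b\cdot x'+gx_d/2)$ for some $b_0\in\R$ and $b\in\R^{d-1}$.
\end{lem}

\begin{lem}\label{LEM:SCH}
Let $\psi\in\CC^4_{1+\alpha}$ be defined on $\{z>0\}$, and let $g\in\CC^2_\alpha$ be continuous in $y$ for almost every $t$. Suppose that
\begin{equation}\label{LIN:INH}
\Delta(z\psi)+g=R\ \text{ in }\{z>0\},\qquad \partial_t(z_+\psi)-\Delta g=\Div H+S\ \text{ in }\R^{d+1},
\end{equation}
and that all these functions are supported in $Q_1$. Then
\[
\norm\psi_{4,1+\alpha}+\norm g_{2,\alpha}\le C\big(\norm R_{2,\alpha}+\norm H_{1,\alpha-1}+\norm S_{0,\alpha-1}\big).
\]
\end{lem}

\section{The local problem}

\subsection{Notion of a solution}
Near a point where $\phi=1$, the functions $u:=1-\phi$ and $f:=\mu+\phi$ solve the following problem with $\lambda=1$.

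\begin{defn}[Local solution]
Let $\lambda\in[0,1]$. A pair $(u,f)$ is a solution in a cylinder if $u$, $f$, their spatial derivatives up to order two and $\partial_tu$ are locally square integrable, and almost everywhere
\begin{equation}\label{LOC}
u\ge0,\qquad \Delta u=f\chi_{\{u>0\}},\qquad \xi:=f\chi_{\{u=0\}}\ge0,\qquad \partial_tu+\Delta f+\lambda\Delta u=0 .
\end{equation}
\end{defn}

Derivatives of Sobolev functions vanish almost everywhere on level sets. Therefore
\begin{equation}\label{CONTACT}
\partial_tu=0,\quad D^2u=0,\quad\Delta f=0\qquad\text{a.e. on }\{u=0\}.
\end{equation}
Let $\mathcal Z$ be the largest open space-time set on which $u=0$ almost everywhere. In $\mathcal Z$, the function $f$ is nonnegative and harmonic in $x$ for almost every $t$. The problem is invariant under rotations and under multiplication of $(u,f)$ by positive constants. The scaling $u\mapsto r^{-2}u(x_0+rx,t_0+r^4t)$, $f\mapsto f(x_0+rx,t_0+r^4t)$ only replaces $\lambda$ by $\lambda r^2$.

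\subsection{Energy estimates}

\begin{lem}\label{LEM:EN}
Let $(u,f)$ be a solution in $Q_4$. Suppose that either \textup{(a)} $P=\frac a2(x_d)_+^2$ with $a\in[\frac12,2]$, or \textup{(b)} $P$ is constant and $a=0$. Then $v:=u-P$ and $g:=f-a$ satisfy
\[
\sup_{|t|<1}\int_{B_1}v^2+\int_{Q_1}\big(|\nabla v|^2+|\nabla g|^2\big)\le C\int_{Q_4}(v^2+g^2)+Ca^2\lambda^2 .
\]
In case \textup{(a)}, the integral $\int_{Q_1}\xi P$ obeys the same bound.
\end{lem}

\begin{proof}
Put $\xi_0:=a\chi_{\{x_d<0\}}$ and $N(t)^2:=\int_{B_4}(v^2+g^2)$. We have
\begin{equation}\label{EQ:V}
\Delta v=g-(\xi-\xi_0).
\end{equation}

\step{Step 1: Estimates at a fixed time.} We claim that
\begin{equation}\label{EST:ELL}
\int_{B_3}\big(|\nabla v|^2+\xi_0u+|\nabla\nabla_{x'}v|^2+\chi_{\{|x_d|>1\}}|D^2v|^2\big)\le CN^2 .
\end{equation}
In case (b), this follows from $|\Delta v|\le|g|$. In case (a), we test \eqref{EQ:V} with $\zeta^2v$ for a cut-off function $\zeta$. Since $(\xi-\xi_0)v=-(\xi P+\xi_0u)$, we obtain
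\begin{equation}\label{EST:FIRST}
\int_{B_{7/2}}\big(|\nabla v|^2+\xi P+\xi_0u\big)\le CN^2 .
\end{equation}
Next we test with $\zeta^2\partial_i^2v$, where $\zeta\in C_c^\infty(B_{7/2})$. If $i=d$, we require $\zeta=0$ for $|x_d|\le1/2$. By \eqref{CONTACT} and two integrations by parts,
\[
-\int\zeta^2(\xi-\xi_0)\,\partial_i^2v=\int\zeta^2\xi\,\partial_i^2P+\int\xi_0u\,\partial_i^2(\zeta^2).
\]
We have $0\le\partial_i^2P\le8P$ on the support of $\zeta$, so both terms are bounded by \eqref{EST:FIRST}. On the other hand, integration by parts gives
\[
\int\zeta^2\Delta v\,\partial_i^2v\ge\frac12\int\zeta^2|\nabla\partial_iv|^2-C\int_{B_{7/2}}|\nabla v|^2 .
\]
Young's inequality for the term $\int\zeta^2g\,\partial_i^2v$ now yields \eqref{EST:ELL}.

\step{Step 2: The energy identity.} Let $\zeta$ be a product of cut-off functions in $x'$, $x_d$ and $t$, equal to one on $Q_1$ and supported in $B_3\times(-2,2)$. Then $\partial_d\zeta=0$ for $|x_d|\le1$. Set $W:=\zeta^4g+\nabla(\zeta^4)\cdot\nabla v$. We multiply \eqref{EQ:V} by $\zeta^4\partial_tv$ and use $\xi\,\partial_tu=0$. This gives
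\begin{equation}\label{EQ:EN}
\frac{d}{dt}\int\zeta^4\Big(\frac{|\nabla v|^2}2+\xi_0u\Big)-\int\partial_t(\zeta^4)\Big(\frac{|\nabla v|^2}2+\xi_0u\Big)
=-\int W\partial_tv=-\int\nabla g\cdot\nabla W+\lambda\int W\Delta u .
\end{equation}
The first equality is justified by mollification, as $D^2v,\partial_tv\in L^2_{\rm loc}$. The only second derivatives of $v$ in $\nabla W$ are those in \eqref{EST:ELL}. Hence $\nabla W=\zeta^4\nabla g+\zeta^2W_1$ with $\norm W_{L^2}+\norm{W_1}_{L^2}\le CN$. Since $|\Delta u|\le a+|g|$, the right-hand side of \eqref{EQ:EN} is at most $-\frac12\int\zeta^4|\nabla g|^2+CN^2+Ca^2\lambda^2$. Integration in time bounds $\iint\zeta^4|\nabla g|^2$. Finally, testing $\partial_tv=-\Delta g-\lambda\Delta u$ with $\zeta^4v$ bounds $\sup_t\int\zeta^4v^2$.
\end{proof}

\subsection{Criteria for positivity and for vanishing}

\begin{lem}\label{LEM:POS}
There is $\eta_1=\eta_1(d)>0$ with the following property. If $(u,f)$ is a solution in $Q_\rho$, $\rho\le1$, and $\norm{u-M}_{Q_\rho}+\rho^2\norm f_{Q_\rho}\le\eta_1M$ for a constant $M>0$, then $u\ge M/2$ a.e. in $Q_{\rho/2}$.
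\end{lem}

\begin{proof}
We may assume $\rho=M=1$. Fix $X\in Q_{1/2}$. For $s\le1/2$, let $M_s$ be the mean of $u$ over $Q_s(X)$ and put $G(s):=\norm{u-M_s}_{Q_s(X)}+s^2\norm f_{Q_s(X)}$. We claim that for some $\vartheta=\vartheta(d)\in(0,1/8)$,
\begin{equation}\label{DECAY}
G(\vartheta s)\le\tfrac12G(s)\qquad\text{if $M_s\ge1/2$ and $G(s)$ is small enough.}
\end{equation}
Rescale $Q_s(X)$ to $Q_4$ without changing the values of $u$, and write $G=G(s)$. By Lemma~\ref{LEM:EN}(b), $\sup_{|t|<1}|B_1\cap\{u(t)=0\}|\le CG^2$ and $\norm{\nabla f}_{Q_1}\le CG$. H\"older's inequality and the embedding $H^1\subset L^{2d/(d-1)}$ give $\norm\xi_{Q_1}\le CG^{1+1/d}$.

With $\mathcal L:=\partial_t+\Delta^2+\lambda\Delta$, we have $\mathcal Lu=-\Delta\xi$. Let $w$ solve $\mathcal Lw=-\Delta(\xi\chi_{Q_1})$ in $\R^d\times(-1,1)$ with $w(-1)=0$. Then $\norm w_{L^2(-1,1;H^2)}\le CG^{1+1/d}$. The function $u-M_s-w$ is annihilated by $\mathcal L$ in $Q_1$, so its derivatives of order at most two are bounded by $CG$ in $Q_{1/2}$. Since $f=\Delta u+\xi$, we get
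\[
G(\vartheta s)\le C\big(\vartheta+\vartheta^{-(d+4)/2}G^{1/d}\big)G,
\]
which proves \eqref{DECAY}.

We also have $G(1/2)+|M_{1/2}-1|\le C\eta_1$ and $|M_{\vartheta s}-M_s|\le CG(s)$. For small $\eta_1$, we can thus iterate \eqref{DECAY}, and all the means $M_{\vartheta^j/2}$ stay above $1/2$. Lebesgue's differentiation theorem concludes the proof.
\end{proof}

In the next lemma, the lower bound that is required at almost every time may be an arbitrarily high power of the $L^2$ error.

\begin{lem}\label{LEM:ZERO}
For every $K\ge1$ there is $\bar\eps=\bar\eps(d,K)>0$ with the following property. Let $(u,f)$ be a solution in $Q_1$, let $a\in[\frac12,2]$ and $0<\eps\le\bar\eps$, and suppose that
\[
\norm u_{Q_1}+\norm{f-a}_{Q_1}\le\eps,\qquad\norm{\partial_tu}_{Q_1}\le\eps^{-K},\qquad\frac1{|B_{1/4}|}\int_{B_{1/4}}f(t)\ge\eps^K\ \text{ for a.e. }t.
\]
Then $u=0$ a.e. in $Q_{1/2}$.
\end{lem}

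\begin{proof}
Put $G(s):=\int_{Q_s}u^2$, $m(s):=|Q_s\cap\{u>0\}|$ and $p:=4/(d+4)$. We may assume $G(1)\le1$. For $1/2\le s<s'\le1$ we write $h:=(s'-s)/3$.

\step{Step 1: Smallness of arbitrary order.} We test the last equation of \eqref{LOC} with $\zeta^4u$. The function $\Delta(\zeta^4u)$ vanishes a.e. on $\{u=0\}$, so $f\Delta(\zeta^4u)=\Delta u\,\Delta(\zeta^4u)$. Hence $u$ satisfies the usual Caccioppoli inequality for $\partial_t+\Delta^2+\lambda\Delta$. Together with the embedding $L^\infty_tL^2_x\cap L^2_tH^2_x\subset L^{2(d+4)/d}$ and H\"older's inequality, it gives
\begin{equation}\label{CACC}
\int_{Q_{s+2h}}|\Delta u|^2\le Ch^{-4}G(s'),\qquad G(s)\le Ch^{-4}m(s)^pG(s').
\end{equation}
On $\{u>0\}$ we have $a=\Delta u-(f-a)$, and therefore $m(7/8)\le C\eps^2$. Applying \eqref{CACC} $n$ times between the radii $7/8$ and $3/4$, we find
\begin{equation}\label{SUPER}
G(3/4)\le C_n\,\eps^{2pn}\qquad\text{for every }n .
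\end{equation}

\step{Step 2: A better bound for the measure.} Suppose that $\tau:=G(s')^{1/4}>0$ and set $F:=(f^2+\tau^2)^{1/2}$. Since $f_-\le|\Delta u|$, we have $0\le F-f\le\tau+2|\Delta u|$. Moreover,
\[
\Delta F=\tau^2F^{-3}|\nabla f|^2+F^{-1}f\Delta f,\qquad|F^{-1}f\Delta f|\le\tau^{-1}|\Delta u|\,|\Delta f|,
\]
where the inequality follows from \eqref{CONTACT}. As $\norm{\Delta f}_{Q_1}\le C\eps^{-K}$, the first estimate in \eqref{CACC} yields
\[
\int_{Q_{s+2h}}|F-f|\le Ch^{-2}\tau,\qquad\int_{Q_{s+2h}}(\Delta F)_-\le Ch^{-2}\eps^{-K}\tau .
\]
For a cut-off function $\zeta$ between $Q_{s+h}$ and $Q_{s+2h}$, the equation gives
\[
\iint\zeta\Delta F=\iint(F-f)\Delta\zeta+\iint u\,(\partial_t\zeta-\lambda\Delta\zeta)\le Ch^{-4}\tau .
\]
Consequently, $\int_{Q_{s+h}}|\Delta F|\le CS$ with $S:=h^{-4}\eps^{-K}\tau$.

Let $H(t)\ge0$ be the harmonic function in $B_{s+h}$ with boundary values $F(t)$. The Green operator is bounded on $L^1$, so $\int_{Q_{s+h}}|f-H|\le CS$. By the mean value property, $H(0,t)\ge\eps^K/2$ outside a set of times of measure at most $C\eps^{-K}S$. At the remaining times, Harnack's inequality gives $H\ge ch\eps^K$ in $B_s$. Since $H\le|f-H|+|\Delta u|$ on $\{u>0\}$, we conclude that
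\[
m(s)\le Ch^{-1}\eps^{-K}S=Ch^{-5}\eps^{-2K}G(s')^{1/4}.
\]

\step{Step 3: Iteration.} Inserting this into \eqref{CACC} gives $G(s)\le Ch^{-9}\eps^{-2K}G(s')^{1+p/4}$, which is also true if $G(s')=0$. Along the radii $\frac12+2^{-i-2}$, the values of $G$ therefore tend to zero, provided that $G(3/4)\le c\,\eps^{8K/p}$. By \eqref{SUPER}, this holds for small $\eps$.
\end{proof}

\section{Smoothness of flat free boundaries}

\subsection{The regularity theorem}
We measure the flatness of a solution in $Q_L$ by
\[
\FF_L:=\norm{u-\tfrac12(x_d)_+^2}_{Q_L}+\norm{\partial_tu}_{Q_L}+\sup_{|t|<L^4}\norm{f(t)-1}_{B_L}+\lambda .
\]

\begin{thm}[Flatness implies smoothness]\label{THM:FLAT}
Let $d\ge2$. There are $\eta,\theta\in(0,1)$, depending only on $d$, such that for every solution in $Q_1$ with $\FF_1\le\eta$ there is a function $\gamma(x',t)$, defined for $|x'|<\theta$ and $|t|<\theta^4$, with $|\gamma|\le\theta/2$ and the following properties.
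\begin{enumerate}[label=\textup{(\alph*)}]
\item In $Q_\theta$, after modification on a null set, $u$ vanishes for $x_d\le\gamma(x',t)$ and is smooth and positive for $x_d>\gamma(x',t)$.
\item Almost everywhere in $Q_\theta$, we have $1/2\le f\le2$ and $|D^2u|\le C$.
\item The function $\gamma$ is $C^\infty$ in $x'$. Every derivative $\partial_{x'}^\beta\gamma$, $|\beta|\ge0$, is bounded and is H\"older continuous in $t$ with exponent $3/10$, with bounds depending only on $d$ and $\beta$.
\end{enumerate}
\end{thm}

\begin{rem}
Smoothness in time is false in this setting. Take $\lambda=0$ and any $\gamma\in C^2_c((-1,1))$ of small norm. Solve
\[
\partial_tw-\gamma'(t)\,\partial_zw+\partial_z^4w=\gamma'(t)\,z\qquad\text{in }(0,2)\times(-1,1)
\]
with zero initial value and with $w=\partial_zw=0$ at both ends. By Schauder theory, $w$ is small in $C^{4+\alpha,1+\alpha/4}$. For $z=x_d-\gamma(t)>0$, put $u=z^2/2+w$ and $f=\partial_z^2u$. For $z\le0$, put $u=0$ and extend $f$ affinely as a $C^1$ function of $z$. This is a solution with small $\FF_1$, and its free boundary is $\{x_d=\gamma(t)\}$.
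\end{rem}

\subsection{Improvement of flatness}
For $k\ge0$ we define
\[
r_k:=(3/4)^k,\qquad\eps_k:=r_k^{1/4},\qquad\ell_k:=r_k^{1/(2d+2)},\qquad R_k:=2+2\sum_{j\ge k}\ell_j ,
\]
and $D_k:=\{(y',t):|y'|<R_k,\ |t|<R_k\}$. Put $L:=R_0+4$. Over each point $Y=(y',t)\in D_k$, we look for an amplitude $a_k(Y)$, a unit vector $\nu_k(Y)$ and a height $\gamma_k(Y)$. They determine
\[
\bar x_k(Y):=(y',\gamma_k(Y)),\qquad Q^k(Y):=Q_{r_k}(\bar x_k(Y),t),\qquad P_{k,Y}(x):=\tfrac12a_k(Y)\big(\nu_k(Y)\cdot(x-\bar x_k(Y))\big)_+^2 .
\]
No measurability in $Y$ is needed.

\begin{prop}\label{PROP}
There is $C_0=C_0(d)\ge1$ such that for every sufficiently large integer $m$ there is $\eta>0$ with the following property. If $(u,f)$ is a solution in $Q_L$ with $\FF_L\le\eta$, then one can choose $(a_k,\nu_k,\gamma_k)$, equal to $(1,e_d,0)$ for $k\le m$, such that for all $k\ge0$ and $Y=(y',t)\in D_k$:
\begin{enumerate}[label=\textup{(\roman*)}]
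\item $r_k^{-2}\norm{u-P_{k,Y}}_{Q^k(Y)}+\norm{f-a_k(Y)}_{Q^k(Y)}\le\eps_k$;
\item $|a_k-a_{k-1}|+|\nu_k-\nu_{k-1}|+r_k^{-1}|\gamma_k-\gamma_{k-1}|\le C_0\eps_k$ at $Y$, if $k\ge1$;
\item $(y',z,t)\in\mathcal Z$ whenever $-2\le z\le\gamma_k(Y)-r_k/4$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m$ be fixed. For $k\le m$, properties (i) and (ii) hold if $\eta$ is small. Property (iii) then follows from Lemma~\ref{LEM:ZERO} with $K=1$, applied on cylinders of radius $r_m/4$.

It remains to pass from $k$ to $k+1$ for $k\ge m$. We show that this is possible for all large $m$, using only (i)--(iii) up to level $k$ and $\FF_L\le\eta_0$ for a small constant $\eta_0(d)$. The value of $C_0$ comes from Step 6. Put $\omega:=C_0\sum_{j>m}\eps_j$, which tends to zero as $m\to\infty$.

\step{Step 1: Comparison of different points.} By (ii),
\begin{equation}\label{VERT}
|a_j-1|+|\nu_j-e_d|\le\omega,\qquad|\gamma_k-\gamma_j|\le\omega r_j\qquad(j\le k).
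\end{equation}
Let $\operatorname{dist}(Y,\tilde Y):=|y'-\tilde y'|+|t-\tilde t|^{1/4}$. For $j\le k$ and $Y,\tilde Y\in D_j$ at distance at most $r_j/2$, we claim that
\begin{equation}\label{NEIGH}
|a_j(Y)-a_j(\tilde Y)|+r_j^{-1}\big|\nu_j(Y)\cdot(\bar x_j(\tilde Y)-\bar x_j(Y))\big|\le C\eps_j,\qquad|\gamma_j(Y)-\gamma_j(\tilde Y)|\le C\omega r_j .
\end{equation}
This is trivial for $j\le m$. For $j>m$, the claim at level $j-1$ and (ii) show that the two heights differ by at most $r_j/100$ if $\omega$ is small. Then $Q_{r_j/4}(\bar x_j(Y),t)$ lies in $Q^j(Y)\cap Q^j(\tilde Y)$. Its base contains a ball of radius $r_j/20$ on which both profiles are positive quadratic polynomials. Comparing their coefficients by means of (i) gives the first inequality. The second follows from the first and \eqref{VERT}.

Now let $Y,\tilde Y\in D_k$ be arbitrary and put $\rho:=r_k+\operatorname{dist}(Y,\tilde Y)$. We use \eqref{NEIGH} at the largest admissible level $j\le k$, or the identical parameters at level $0$ if there is none. Adding (ii) from that level to level $k$, we obtain
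\begin{equation}\label{HOR}
|a_k(Y)-a_k(\tilde Y)|\le C\rho^{1/4},\qquad|\gamma_k(Y)-\gamma_k(\tilde Y)|\le C\omega\rho .
\end{equation}

\step{Step 2: Blow-up.} Suppose that the induction step fails along a sequence $m\to\infty$. Each term consists of a solution, a level $k\ge m$, and a point $Y_*=(y_*',t_*)\in D_{k+1}$ at which no admissible parameters of level $k+1$ exist. We index the sequence by $n$, mostly suppress this index, and write $r,\eps,\ell,a,x_*$ for $r_k,\eps_k,\ell_k,a_k(Y_*),\bar x_k(Y_*)$. Choose rotations $O\to\mathrm{Id}$ with $Oe_d=\nu_k(Y_*)$, and set
\begin{gather*}
\tilde u(x,t):=r^{-2}u(x_*+rOx,t_*+r^4t),\qquad\tilde f(x,t):=f(x_*+rOx,t_*+r^4t),\\
P:=\tfrac a2(x_d)_+^2,\qquad v_n:=(\tilde u-P)/\eps,\qquad g_n:=(\tilde f-a)/\eps .
\end{gather*}
The rescaled parameter is $\lambda r^2=o(\eps)$. Properties (i) and (ii) at $Y_*$ give
\begin{equation}\label{GROWTH}
R^{-2}\norm{v_n}_{Q_R}+\norm{g_n}_{Q_R}\le CR^{1/4}\qquad\text{for }1\le R\le1/(2r).
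\end{equation}
By Lemma~\ref{LEM:EN}, $\nabla v_n$ and $\nabla g_n$ are bounded in $L^2_{\rm loc}$. Hence $\partial_tv_n$ is locally bounded in $L^2_tH^{-1}_x$. Along a subsequence, $v_n\to v$ strongly and $g_n\rightharpoonup g$ weakly in $L^2_{\rm loc}(\R^{d+1})$.

Let $B$ be a ball compactly contained in $\{x_d>0\}$, and let $I$ be a bounded interval. The profile $P$ has a positive lower bound on $B$, and $\tilde\xi^2\le2a\tilde\xi+\eps^2g_n^2$. Thus Lemma~\ref{LEM:EN} gives $\norm{\tilde\xi}_{B\times I}=O(\eps)$ and $\sup_{t\in I}|B\cap\{\tilde u(t)=0\}|=O(\eps^2)$. It follows that $\tilde\xi/\eps\to0$ in $L^2(I;L^1(B))$. Since $g_n=\Delta v_n+\tilde\xi/\eps$ in $\{x_d>0\}$, we get $\Delta v=g$ there. Moreover, each spatial mollification of $g_n$ converges strongly away from the plane. In view of the bound for $\nabla g_n$,
\begin{equation}\label{UPPER}
g_n\to g\qquad\text{strongly in }L^2_{\rm loc}(\{x_d>0\}).
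\end{equation}

\step{Step 3: Vanishing below the plane.} For $D\ge0$, let $(V_D)$ be the following statement: for every compact space-time subset of $\{x_d<-D\}$, the function $\tilde u$ vanishes near it for large $n$. By (iii) and \eqref{HOR}, $(V_{1/4})$ holds. We prove $(V_0)$.

Fix $T$, and let $|t-t_*|\le Tr^4$ and $0\le j\le k$. For large $n$, (iii) at level $j$, \eqref{VERT} and \eqref{HOR} at level $j$ show that $B_{r_j/2}(x_*-r_je_d)\times\{t\}\subset\mathcal Z$. Here we use $R_j-R_{j+1}\ge2r_j$. For almost every such $t$, the function $f(t)$ is thus harmonic and nonnegative in these balls. At the centre of the first ball it is at least $1/2$, because $\FF_L\le\eta_0$. Harnack's inequality along the chain gives
\[
f(x_*-re_d,t)\ge\tfrac12c^k\ge\eps^K\qquad\text{for some }K=K(d).
\]

Assume $(V_D)$ with $0<D\le1/4$. Another application of Harnack's inequality gives $\tilde f\ge\eps^{K+1}$ on any compact subset of $\{x_d<-D\}$, for large $n$. Take $X=(x,t)$ with $\rho:=-x_d>4D/3$. Then $P=0$ in $Q_\rho(X)$, the closure of $B_{\rho/4}(x)$ lies in $\{x_d<-D\}$, and $\norm{\partial_t\tilde u}_{Q_\rho(X)}=O(r^{-d/2})=O(\eps^{-2d})$. We apply Lemma~\ref{LEM:ZERO} in $Q_\rho(X)$ with $\sqrt\eps$ and $2K+4d+2$ in place of $\eps$ and $K$. It shows that $\tilde u=0$ in $Q_{\rho/2}(X)$ for large $n$. These open cylinders cover $\{x_d<-2D/3\}$, so $(V_{2D/3})$ holds. This proves $(V_0)$. In particular, $(v,g)$ solves \eqref{LIN}.

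\step{Step 4: Growth on a fixed time interval.} Let $I=(t_1-\frac12,t_1+\frac12)$. We claim that
\begin{equation}\label{WINDOW}
\limsup_{n\to\infty}\norm{g_n}_{B_{1/8}(x)\times I}\le C(1+|x|)^{1/2}\qquad\text{whenever }x_d\le0 .
\end{equation}
The constants in this step may depend on $t_1$.

In the original variables, $I$ corresponds to an interval $I'$ of length $r^4$ with centre $t'$. If $-3/4\le x_d\le0$, then for large $n$ the cylinder in \eqref{WINDOW} corresponds to a subset of $Q^k(y',t')$ with $y'=y_*'+rx'$. In this case the claim follows from (i) and \eqref{HOR}.

For deeper points, we argue in the original variables. By \eqref{HOR}, inf-convolution of $\gamma_k(\cdot,t')$ with $C\omega|\cdot|$ gives a $C\omega$-Lipschitz function $\hat\gamma$ such that $|\hat\gamma(y')-\gamma_k(y',t)|\le C\omega r$ for $|y'-y_*'|<2\ell$ and $t\in I'$. Put
\[
U:=\{y\in B_\ell(x_*):\ y_d<\hat\gamma(y')-r/2\},\qquad s(y):=\norm{f(y,\cdot)-a}_{I'} .
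\]
For large $n$, the set $U-x_*$ lies in $\KK\setminus B_{r/8}$. By (iii), $B_{r/8}(y)\times I'\subset\mathcal Z$ for all $y\in\overline U$. Thus $s$ is the norm of a harmonic function with values in $L^2(I')$, and so it is continuous and subharmonic near $\overline U$.

If $y\in\partial U\cap B_\ell(x_*)$, then $B_{r/8}(y)\times I'\subset Q^k(y',t')$. The mean value property, (i) and \eqref{HOR} give $s(y)\le C|y-x_*|^{1/4}$. Also $\norm s_{L^2(U)}\le C$, because $\FF_L$ contains a supremum in time. Since $\ell^{-(d+1)/2}=r^{-1/4}$, Lemma~\ref{LEM:CONE} yields
\[
s(y)\le C|y-x_*|^{1/4}+Cr^{-1/4}|y-x_*|^{1/2}\qquad\text{in }U\cap B_{\ell/2}(x_*).
\]
Dividing by $\eps=r^{1/4}$ and using $\ell/r\to\infty$, we obtain \eqref{WINDOW} for $x_d<-3/4$.

\step{Step 5: Strong convergence.} With $I$ as in Step 4, put $s_n(x):=\norm{(g_n-g)(x,\cdot)}_I$. These functions are bounded in $H^1_{\rm loc}(\R^d)$. Let $s_\infty\ge0$ be any limit point in $L^2_{\rm loc}$. It belongs to $H^1_{\rm loc}$, vanishes in $\{x_d>0\}$ by \eqref{UPPER}, and is subharmonic in $\{x_d<0\}$ by Step 3. Hence it is subharmonic in $\R^d$. By \eqref{WINDOW}, $\norm{s_\infty}_{B_R}=O(R^{1/2})$. We apply Lemma~\ref{LEM:CONE} with $M=0$ to a translated mollification of $s_\infty$, on half-balls whose radii tend to infinity. This gives $s_\infty=0$. Therefore $g_n\to g$ strongly in $L^2_{\rm loc}(\R^{d+1})$.

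\step{Step 6: The new profile.} By \eqref{GROWTH} and \eqref{WINDOW}, Lemma~\ref{LEM:LIOU} applies. So $g$ is constant and $v=(x_d)_+(b_0+b\cdot x'+gx_d/2)$. Property (i) gives $\norm v_{Q_1}+\norm g_{Q_1}\le1$. Hence $|b_0|+|b|+|g|$ is bounded by a dimensional constant that does not involve $C_0$. Define
\[
\tilde\nu:=\frac{(\eps b/a,1)}{|(\eps b/a,1)|},\qquad\tilde P(x):=\frac{a+\eps g}2\Big(\tilde\nu\cdot x+\frac{\eps b_0}a\Big)_+^2 .
\]
Then $(\tilde P-P)/\eps\to v$ locally uniformly, and so
\[
\norm{\tilde u-\tilde P}_{Q_1}+\norm{\tilde f-(a+\eps g)}_{Q_1}=o(\eps).
\]
In the original variables, $\tilde P$ is a profile $P_{k+1,Y_*}$ whose parameters satisfy (ii), provided $C_0(d)$ was chosen large enough. The last estimate gives (i) for large $n$, and $(V_0)$ gives (iii). This contradicts the choice of $Y_*$.
\end{proof}

\subsection{Higher regularity}

\begin{proof}[Proof of Theorem~\ref{THM:FLAT}]
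After rescaling $Q_1$ to $Q_L$, we apply Proposition~\ref{PROP} and put $\delta:=r_m^{1/20}$. We choose $m$ so large that $\delta$ is below finitely many dimensional constants that occur in the proof. We then decrease $\eta$ so that $\FF_L\le\delta$ and so that the left-hand side of (i) is at most $\eps_m$ for $k\le m$.

\step{Step 1: The graph.} For $|y'|<2$ and $|t|<2$, the parameters converge to limits $a,\nu,\gamma$. Let $\bar x(Y)$ and $P_Y$ be the corresponding point and profile. Since $\min\{\eps_j,\eps_m\}\le\delta r_j^\alpha$, properties (i) and (ii) give
\begin{equation}\label{EXP}
\rho^{-2}\norm{u-P_Y}_{Q_\rho(\bar x(Y),t)}+\norm{f-a(Y)}_{Q_\rho(\bar x(Y),t)}\le C\delta\rho^\alpha\qquad(0<\rho\le1/2).
\end{equation}
By \eqref{VERT} and \eqref{HOR}, we have $|a-1|+|\nu-e_d|+|\gamma|\le C\delta$. With respect to $\operatorname{dist}$, the function $\gamma$ is Lipschitz and $a$ is $\alpha$-H\"older, both with constant $C\delta$. By (iii), $u=0$ below the graph of $\gamma$.

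Let $x=\bar x(Y)+\rho e_d$ with $0<\rho\le1/4$. On $Q_{3\rho/4}(x,t)$, the profile $P_Y$ is comparable to $\rho^2$. By \eqref{EXP}, Lemma~\ref{LEM:POS} applies on all cylinders of radius $c\rho$ centred in $Q_{\rho/2}(x,t)$, if first $c$ and then $\delta$ is small. Thus $u\ge c\rho^2$ in $Q_{\rho/2}(x,t)$, and there $(\partial_t+\Delta^2+\lambda\Delta)(u-P_Y)=-\lambda a(Y)$. Interior estimates give
\begin{equation}\label{ABOVE}
|\partial_t^jD^i(u-P_Y)(x,t)|\le C_{ij}\,\delta\rho^{2+\alpha-i-4j}\qquad(i,j\ge0).
\end{equation}

In particular, $f=\Delta u$ takes the boundary values $a$ continuously from above. For almost every $t$, the function $f(t)\in H^1$ is harmonic below the Lipschitz graph and has the same trace. Hence it is continuous across the graph. For $|y'|<1$, Lemma~\ref{LEM:CONE} with $\ell=1$ gives $|f(x,t)-a(Y)|\le C\delta|x-\bar x(Y)|^\alpha$ for $x\in B_{1/2}(\bar x(Y))$ below the graph. Therefore
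\begin{equation}\label{BELOW}
|D^i(f-a(Y))(\bar x(Y)-\rho e_d,t)|\le C_i\,\delta\rho^{\alpha-i}\qquad(i\ge0,\ 0<\rho\le1/4).
\end{equation}
This proves (a) and (b).

\step{Step 2: Hodograph transformation.} Above the graph, \eqref{ABOVE} gives
\[
\big|\partial_t^jD^i\big(\sqrt{2u}-\sqrt{2P_Y}\big)(x,t)\big|\le C_{ij}\,\delta\rho^{1+\alpha-i-4j},
\]
and $\sqrt{2P_Y}$ is affine near $x$. We can therefore invert $z=\sqrt{2u(y',x_d,t)}$ in the form $x_d=z+\Psi(y',z,t)$ for $0<z<1/5$. Then $\Psi(y',0,t)=\gamma(y',t)$ and
\[
|\Psi|+|\nabla\Psi|\le C\delta,\qquad|\partial_t^jD^i\Psi|\le C_{ij}\,\delta z^{1+\alpha-i-4j}\quad\text{if }i+4j\ge2 .
\]
Extend $\Psi$ evenly in $z$. At each time, the map $T(y):=(y',z+\Psi)$ is bi-Lipschitz, and $u\circ T=z_+^2/2$. Put $F:=f\circ T-1$. By \eqref{ABOVE}, \eqref{BELOW} and the H\"older continuity of $a$,
\begin{equation}\label{SMALL}
\norm{\zeta_0\Psi}_{4,1+\alpha}+\norm{\zeta_0F}_{2,\alpha}\le C\delta
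\end{equation}
for a fixed cut-off function $\zeta_0$ between $Q_{1/7}$ and $Q_{1/6}$.

Let $J:=1+\partial_z\Psi$ and $A:=J\,(DT)^{-1}(DT)^{-\top}$. The matrix $A$ is a smooth function of $\nabla\Psi$ that equals $\mathrm{Id}$ at $0$, and
\[
Ae_d=\big(-\nabla_{y'}\Psi,\ (1+|\nabla_{y'}\Psi|^2)/J\big).
\]
The Laplacian in $x$ becomes $J^{-1}\Div(A\nabla\,\cdot\,)$, and $(\partial_tu)\circ T=-z_+\partial_t\Psi/J$. In particular, $1+F=J^{-1}\Div(zAe_d)$ for $z>0$. Separating the linear part, we can write \eqref{LOC} as
\begin{equation}\label{HODO}
\Delta(z\Psi)+F=\mathcal R(\nabla\Psi,zD^2\Psi)\ \ \text{for }z>0,\qquad\partial_t(z_+\Psi)-\Div(A\nabla F)=\lambda J(1+F)\chi_{\{z>0\}} .
\end{equation}
Here $\mathcal R$ is smooth near $0$, with $\mathcal R(0)=0$ and $D\mathcal R(0)=0$. The second equation holds in distributions across $\{z=0\}$.

\step{Step 3: Tangential derivatives.} We show by induction on $|\beta|$ that $\partial_{y'}^\beta\Psi\in\CC^4_{1+\alpha}$ and $\partial_{y'}^\beta F\in\CC^2_\alpha$ locally in $Q_{1/8}$, and that $\partial^\beta_{y'}F$ is continuous in $y$. The case $\beta=0$ is \eqref{SMALL}. Assume the claim up to order $|\beta|$. Let $D_h$ be the difference quotient in a direction $e_i$ with $i<d$, and set $\psi:=D_h\partial_{y'}^\beta\Psi$ and $g:=D_h\partial_{y'}^\beta F$. Below, ``bounded'' means locally bounded, uniformly in $h$.

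We have $D_hw=\partial_i\overline w$, where $\overline w$ is an average of tangential translates of $w$. By \ref{P1}, $\psi$ is therefore bounded in $\CC^3_\alpha$, and $g$ is bounded in $\CC^1_{\alpha-1}$. The field $\mathbf j:=\partial_{y'}^\beta(A\nabla F)$ lies locally in $\CC^1_{\alpha-1}$. The product and chain rules give
\begin{align*}
D_h\partial_{y'}^\beta\mathcal R(\nabla\Psi,zD^2\Psi)&=M_0\cdot(\nabla\psi,zD^2\psi)+\text{terms bounded in }\CC^2_\alpha,\\
D_h\mathbf j&=(\mathrm{Id}+M_1)\nabla g+M_2\nabla\psi+\text{terms bounded in }\CC^1_{\alpha-1}.
\end{align*}
The coefficients depend only on translates of $\nabla\Psi$, $zD^2\Psi$ and $\nabla F$. By \eqref{SMALL}, the norms of $M_0,M_1$ in $\CC^2_\alpha$ and of $M_2$ in $\CC^1_{\alpha-1}$ are at most $C\delta$, with $C$ independent of $\beta$.

Apply $D_h\partial_{y'}^\beta$ to \eqref{HODO} and multiply by a function $\zeta\in C_c^\infty(Q_{1/8})$ that is even in $z$. For the flux we use
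\[
\zeta\Div D_h\mathbf j=\Div(\zeta D_h\mathbf j)-\partial_i(\nabla\zeta\cdot\overline{\mathbf j})+\partial_i\nabla\zeta\cdot\overline{\mathbf j}.
\]
The other commutators with $\zeta$ contain only $\psi$ and $z\nabla\psi$ in the first equation. In the second they contain $g$ and $M_2\psi$ under the divergence, and $z_+\psi$ outside it. Hence $(\zeta\psi,\zeta g)$ solves \eqref{LIN:INH} with
\[
R=M_0\cdot\big(\nabla(\zeta\psi),zD^2(\zeta\psi)\big)+R',\qquad H=M_1\nabla(\zeta g)+M_2\nabla(\zeta\psi)+H',
\]
where $R'$, $H'$ and $S$ are bounded in $\CC^2_\alpha$, $\CC^1_{\alpha-1}$ and $\CC^0_{\alpha-1}$, respectively. The function $\zeta\psi$ is even in $z$, so its norm on $\{z>0\}$ controls its norm on $\{z<0\}$.

For fixed $h$, the number $N_h:=\norm{\zeta\psi}_{4,1+\alpha}+\norm{\zeta g}_{2,\alpha}$ is finite. Lemma~\ref{LEM:SCH} gives $N_h\le C\delta N_h+C_{\beta,\zeta}$, where $C$ depends only on $d$. For $C\delta\le1/2$, we let $h\to0$ and obtain the claim at order $|\beta|+1$.

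By \ref{P2}, every function $\partial_{y'}^\beta\gamma=\partial_{y'}^\beta\Psi|_{z=0}$ is locally of class $C^{1+\alpha,(1+\alpha)/4}$, and $(1+\alpha)/4=3/10$. Scaling back proves the theorem with $\theta=1/(16L)$.
\end{proof}

\section{The free boundary of the Cahn--Hilliard flow}\label{SEC:CH}

\subsection{Notion of a regular point}

\begin{defn}[Regular point]
Suppose that $\mu(t_0)$ is continuous in $\Omega$. A point $x_0\in\Gamma(t_0)$ is nondegenerate if $(\mu+\phi)(x_0,t_0)\ne0$. It is regular if, in addition, the pure phase containing $x_0$ has positive upper Lebesgue density at $x_0$.
\end{defn}

These are the hypotheses of Caffarelli's theorem \ref{K2}, and they concern the single time $t_0$.

\subsection{Smoothness near regular points}

\begin{thm}[Regularity of the free boundary of \eqref{CH}]\label{THM:CH}
Assume \ref{A}, and let $(\phi,\mu)$ be the weak solution of \eqref{CH}. There is a set $\EE\subset(0,\infty)$ of Hausdorff dimension at most $(d-2)/4$ such that the following holds.
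\begin{enumerate}[label=\textup{(\alph*)}]
\item At every $t_0\in(0,\infty)\setminus\EE$, the function $\mu$ has an essential limit $\mu(t_0)$ in $H^1(\Omega)$, and this limit is locally H\"older continuous in $\Omega$.
\item If $t_0\in(0,\infty)\setminus\EE$ and $x_0\in\Gamma(t_0)$ is regular, then $(x_0,t_0)$ has a space-time neighbourhood in which $\mu$ and $D^2\phi$ are bounded and, after a rotation,
\[
\{|\phi|=1\}=\{x_d\le\gamma(x',t)\}.
\]
The function $\gamma$ is $C^\infty$ in $x'$, and it is H\"older continuous in $t$ together with all its spatial derivatives.
\item For almost every $t_0$, if $G$ is a connected component of the interior of $\Lambda_\pm(t_0)$ in which $\mu(t_0)\not\equiv\mp1$, then the regular points are open and dense in $\Omega\cap\partial G$.
\end{enumerate}
\end{thm}

\begin{proof}
Constants may now depend on the solution and on the compact subset of $\Omega\times(0,\infty)$ under consideration.

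\step{Step 1: Oscillation of the velocity.} The argument of this step is of the kind used for evolution inequalities in \cite{Sav}. Let $\norm w_*:=\norm{\nabla(-\Delta)^{-1}w}_{L^2}$ for functions of mean zero, with the Neumann Laplacian. Put $V:=\partial_t\phi$ and $e:=\norm V_*^2=\norm{\nabla\mu}_{L^2}^2$. For $w(t)=\phi(t+h)-\phi(t)$, the monotonicity of $\partial I_{[-1,1]}$ gives
\[
\frac12\frac d{dt}\norm w_*^2\le\norm w_{L^2}^2-\norm{\nabla w}_{L^2}^2\le\frac14\norm w_*^2 .
\]
Hence $\exp(-t/2)\,e(t)$ is essentially nonincreasing, and $e\in BV_{\rm loc}(0,\infty)$.

Let $E(t):=\frac12\int_\Omega(|\nabla\phi|^2-\phi^2)$. Since $V=0$ a.e. on $\{|\phi|=1\}$, we have $E'=-e$. For almost every $t$ and all $s>t$, we test \eqref{CH:2} at time $t$ with $w=\phi(s)-\phi(t)$ and obtain
\[
-(V(t),w)_*=\int_\Omega\mu(t)\,w\le E(s)-E(t)+\tfrac18\norm w_*^2 .
\]
As $w=\int_t^sV$, expanding the square yields
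\begin{equation}\label{STRAIGHT}
\int_t^s\norm{V(\tau)-V(t)}_*^2\,d\tau\le\int_t^s\big(e(t)-e(\tau)\big)\,d\tau+C(s-t)^2 .
\end{equation}

Define the Radon measure $\mm:=|e'|+(1+\norm V_{H^1}^2)\,dt$ on $(0,\infty)$, and write $I_r:=(t_0-r^4,t_0+r^4)$. We use \eqref{STRAIGHT} with $s=t_0+2r^4$ to compare $V(t)$ with the mean of $V$ over $(t_0+r^4,t_0+2r^4)$. This gives
\begin{equation}\label{OSC}
\norm{\nabla\mu(t)-\nabla\mu(\tilde t)}_{L^2}^2\le C\,\mm(I_{2r})\qquad\text{for a.e. }t,\tilde t\in I_r .
\end{equation}
Let $\EE$ be the set of all $t_0>0$ for which there is no $\sigma\in(0,1)$ with $\mm(I_r)=O(r^{d-2+2\sigma})$ as $r\to0$. By the Vitali covering lemma, $\mathcal H^{(d-2+2\sigma)/4}(\EE)=0$ for every $\sigma\in(0,1)$. This is the asserted bound on the dimension.

\step{Step 2: Proof of \textup{(a)}.} Fix $t_0\notin\EE$ and a corresponding $\sigma$. The function $\phi$ is continuous and has mean in $(-1,1)$. Hence $|\phi|<1$ in some ball during a time interval around $t_0$. There the equation is linear and $\mu$ is smooth. With Poincar\'e's inequality, \eqref{OSC} therefore improves to
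\[
\norm{\mu(t)-\mu(\tilde t)}_{H^1}^2\le Cr^{d-2+2\sigma}\qquad\text{for a.e. }t,\tilde t\in I_r .
\]
So the essential limit $\mu(t_0)$ exists, and \eqref{CH:2} holds at $t_0$ by passage to the limit.

For $d\le3$, the Sobolev inequality gives $\norm w_{B_r(x)}\le Cr^{1-d/2-\sigma/2}\norm w_{H^1(\Omega)}$. Consequently,
\begin{equation}\label{GOOD}
\sup_{t\in I_r}\norm{\mu(t)-\mu(t_0)}_{B_r(x)}+r^2\norm{\partial_t\phi}_{Q_r(x,t_0)}\le Cr^{\sigma/2}.
\end{equation}
For each small $r$, the bound $\norm{\Delta\mu(t)}_{H^1}^2\le Cr^{d-6+2\sigma}$ holds on a subset of $I_r$ of positive measure. At these times, interior $H^3$ estimates and Poincar\'e's inequality provide a quadratic polynomial $p$ with $\norm{\mu(t)-p}_{B_r(x)}\le Cr^\sigma$. By \eqref{GOOD} and Campanato's characterization of H\"older spaces \cite{Cam}, we get $\mu(t_0)\in C^{\sigma/2}_{\rm loc}(\Omega)$.

\step{Step 3: Proof of \textup{(b)}.} By symmetry we may assume $\phi(x_0,t_0)=1$. Near $(x_0,t_0)$, the pair $u=1-\phi$, $f=\mu+\phi$ solves \eqref{LOC} with $\lambda=1$, and $f(t_0)$ is H\"older continuous. If $a:=f(x_0,t_0)$ were negative, then $u(t_0)$ would be strictly superharmonic near its minimum point $x_0$. Thus $a>0$.

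By \ref{K2}, after a rotation, $(ar^2)^{-1}u(x_0+rx,t_0)\to\frac12(x_d)_+^2$ locally uniformly. Consider the solutions
\[
(ar^2)^{-1}u(x_0+rx,t_0+r^4t),\qquad a^{-1}f(x_0+rx,t_0+r^4t),
\]
whose parameter is $\lambda=r^2$. The last three terms of their flatness $\FF_1$ tend to zero as $r\to0$, by \eqref{GOOD} and the continuity of $\phi$ and $\mu(t_0)$. The first term then tends to zero as well, by integration in time from $t=0$. Theorem~\ref{THM:FLAT} proves (b).

\step{Step 4: Proof of \textup{(c)}.} Almost every $t_0$ lies outside $\EE$ and has the following two properties: $\mu(t_0)\in H^3_{\rm loc}$, and $\Delta\mu(t_0)=0$ a.e. in the pure phases. Fix such a time and, by symmetry, let $G\subset\Lambda_+(t_0)$. The functions $u$ and $f$ are of class $C^{1,1/2}_{\rm loc}$ at this time. In $G$, the function $f$ is harmonic, nonnegative and not identically zero, and hence positive.

The points of $\Omega\cap\partial G$ that are touched by a ball contained in $G$ are dense in $\Omega\cap\partial G$. Let $x_0$ be one of them, and suppose that $f(x_0)=0$. Hopf's lemma gives $\nabla f(x_0)\ne0$, so $\{f<0\}$ is a $C^{1,1/2}$ domain near $x_0$. In this domain $\Delta u=f<0$, and therefore $u>0$. Hopf's lemma for $C^{1,1/2}$ domains now gives $\nabla u(x_0)\neq0$, which is impossible at a minimum. Thus $x_0$ is nondegenerate, and it is regular because of the interior ball. The regular points form an open set by (b) and the continuity of $f$.
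\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{LEM:CONE}]
For large $C$, the function $s_1:=(s-CMw_b)_+$ is subharmonic in $U$ and vanishes on $\partial U\cap B_\ell$. Its extension by zero is subharmonic in $B_\ell$. Hence $s_1\le M_1:=C\ell^{-d/2}\norm s_{L^2(U)}$ on $\overline{B_{\ell/2}}$. The maximum principle in $U\cap B_{\ell/2}$ gives $s_1\le CM_1\ell^{-3/4}w_{3/4}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LEM:LIOU}]
The pairs described in the conclusion form a finite-dimensional space. It therefore suffices to treat mollifications of $(v,g)$ in $(x',t)$. For these, \eqref{LIN} shows that $g$ is $C^1$ across $\{x_d=0\}$ and that $v$ and $g$ are smooth up to this plane from above. Every tangential derivative of $g$ satisfies the second growth condition, with $B_{1/2}$ in place of $B_1$.

The $H^2$ estimate for the Dirichlet problem in a half-ball gives \eqref{EST:ELL} without the term $\xi_0u$. Since $\partial_tv=0$ on the plane, \eqref{EQ:EN} holds without this term and with $\lambda=0$. As in Lemma~\ref{LEM:EN}, we obtain
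\[
R^{-1}\norm{\nabla v}_{Q_R}+R\norm{\nabla g}_{Q_R}\le C\big(R^{-2}\norm v_{Q_{4R}}+\norm g_{Q_{4R}}\big).
\]
Tangential derivatives of $(v,g)$ again solve \eqref{LIN}. By iteration,
\begin{equation}\label{TANG}
\norm{\partial_{x'}^\beta g}_{Q_R}+R\norm{\nabla\partial_{x'}^\beta g}_{Q_R}=O(R^{1/4-|\beta|}).
\end{equation}
For large $|\beta|$ this forces $\partial_{x'}^\beta g=0$. If $g\not\equiv0$, choose $\beta$ of maximal length such that $G:=\partial_{x'}^\beta g\not\equiv0$. Then $G$ depends only on $z=x_d$ and $t$.

For $z<0$, the function $G$ is affine in $z$, and the second growth condition gives $\partial_zG=0$. For $z>0$, we have $\partial_tG+\partial_z^4G=0$ and $\partial_z^2G=-\partial_t\partial_{x'}^\beta v$. Thus $p:=\partial_zG$ satisfies
\[
\partial_tp+\partial_z^4p=0\quad\text{for }z>0,\qquad p=\partial_zp=0\quad\text{at }z=0 .
\]
Testing with $\zeta^4p$ and using \eqref{TANG}, we find for every fixed $t$ that
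\[
\int_0^Rp(z,t)^2\,dz\le CR^{-4}\int_{-R^4}^{R^4}\int_0^{2R}p^2=O(R^{-1/2}).
\]
Hence $p=0$, and $G$ is a nonzero constant. By \eqref{TANG}, this is possible only for $\beta=0$.

So $g$ is constant, and $\partial_tv=0$. The function $v-gx_d^2/2$ is harmonic in $\{x_d>0\}$, vanishes on the plane, and has less than cubic growth. By odd reflection, it equals $x_d(b_0+b\cdot x')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LEM:SCH}]
Let $N$ be the sum of the norms of $R$, $H$ and $S$, and put $M:=[\psi]_{4,1+\alpha}$.

The first equation bounds the $\CC^2_\alpha$ norm of $g$ on $\{z>0\}$ by $C(M+N)$. By \ref{P2}, the same bound holds for the $C^{\alpha,\alpha/4}$ norm of the trace of $g$. For $z<0$, the second equation gives $|\Delta g|\le CN|z|^{\alpha-2}$. Let $y_0$ lie on the plane. At almost every time, comparison with $C(M+N)\big(w_\alpha(y-y_0)+|z|^\alpha\big)$ in the lower half-space shows that
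\begin{equation}\label{GLOW}
|g(y,t)-g(y_0,t)|\le C(M+N)\,|y-y_0|^\alpha\qquad(z<0).
\end{equation}
Interior elliptic Schauder estimates then give $\norm g_{2,\alpha}\le C(M+N)$. It remains to prove $M\le CN$.

For every affine function $p(y)$, we have $(\partial_t+\Delta^2)\big(z(\psi-p)\big)=\Delta R+\Div H+S$ in $\{z>0\}$. Interior parabolic Schauder estimates yield
\begin{equation}\label{INT}
M\le CN+C\sup_Zz^{-1-\alpha}\inf_p\sup_{Q_{3z/4}(Z)}|\psi-p| .
\end{equation}
Suppose that there is a sequence of solutions with $M=1$ and $N\to0$. Then there are points $Z_n=(y_n',z_n,t_n)$ with $0<z_n\le4$ at which the expression under the supremum in \eqref{INT} is at least $c$.

Put $Z_n^0:=(y_n',0,t_n)$, and let $p_n$ be the first order spatial Taylor polynomial of $\psi$ at $Z_n^0$. As $zD^2\psi\to0$ for $z\to0$, we have $\Delta(zp_n)+g(Z_n^0)=R(Z_n^0)$. Rescale $Q_{z_n}(Z_n^0)$ to $Q_1$ and consider
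\[
\frac{\psi-p_n}{z_n^{1+\alpha}},\qquad\frac{g-g(Z_n^0)}{z_n^\alpha},\qquad\frac{R-R(Z_n^0)}{z_n^\alpha},\qquad z_n^{1-\alpha}H,\qquad z_n^{2-\alpha}S .
\]
These five functions solve \eqref{LIN:INH}. The last three tend to zero in $L^1_{\rm loc}$, because $|z|^{\alpha-1}$ is locally integrable. With $\rho:=|y|+|t|^{1/4}$, the first two are bounded by $C\rho^{1+\alpha}$ and $C\rho^\alpha$, by \ref{P2} and \eqref{GLOW}.

Along a subsequence, the first function converges locally uniformly, together with its gradient, to a limit $\psi_\infty$. The second converges weakly in $L^2_{\rm loc}$ to a limit $g_\infty$. Since $\alpha<1/4$, the pair $(-z_+\psi_\infty,g_\infty)$ satisfies the hypotheses of Lemma~\ref{LEM:LIOU}. Thus $\psi_\infty$ is affine in $y$ and independent of $t$. This contradicts the choice of $Z_n$.
\end{proof}

\footnotesize
\begin{thebibliography}{99}
\bibitem{Ale} G.~Aleksanyan. Regularity of the free boundary in the biharmonic obstacle problem. \emph{Calc. Var. Partial Differential Equations}, 58:206, 2019.
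\bibitem{And} J.~Andersson. Optimal regularity for the Signorini problem and its free boundary. \emph{Invent. Math.}, 204:1--82, 2016.
\bibitem{Ber} F.~Bernis. Finite speed of propagation and continuity of the interface for thin viscous flows. \emph{Adv. Differential Equations}, 1:337--368, 1996.
\bibitem{Bla} I.~Blank. Sharp results for the regularity and stability of the free boundary in the obstacle problem. \emph{Indiana Univ. Math. J.}, 50:1077--1112, 2001.
\bibitem{BE1} J.~F. Blowey and C.~M. Elliott. The Cahn--Hilliard gradient theory for phase separation with non-smooth free energy. Part I: Mathematical analysis. \emph{European J. Appl. Math.}, 2:233--280, 1991.
\bibitem{BE2} J.~F. Blowey and C.~M. Elliott. The Cahn--Hilliard gradient theory for phase separation with non-smooth free energy. Part II: Numerical analysis. \emph{European J. Appl. Math.}, 3:147--179, 1992.
\bibitem{Caf77} L.~A. Caffarelli. The regularity of free boundaries in higher dimensions. \emph{Acta Math.}, 139:155--184, 1977.
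\bibitem{CF} L.~A. Caffarelli and A.~Friedman. The obstacle problem for the biharmonic operator. \emph{Ann. Scuola Norm. Sup. Pisa (4)}, 6:151--184, 1979.
\bibitem{CH} J.~W. Cahn and J.~E. Hilliard. Free energy of a nonuniform system. I. Interfacial free energy. \emph{J. Chem. Phys.}, 28:258--267, 1958.
\bibitem{Cam} S.~Campanato. Propriet\`a di una famiglia di spazi funzionali. \emph{Ann. Scuola Norm. Sup. Pisa (3)}, 18:137--160, 1964.
\bibitem{DGG} R.~Dal Passo, L.~Giacomelli and G.~Gr\"un. A waiting time phenomenon for thin film equations. \emph{Ann. Scuola Norm. Sup. Pisa (4)}, 30:437--463, 2001.
\bibitem{DS} D.~De Silva. Free boundary regularity for a problem with right hand side. \emph{Interfaces Free Bound.}, 13:223--238, 2011.
\bibitem{EL} C.~M. Elliott and S.~Luckhaus. A generalised diffusion equation for phase separation of a multi-component mixture with interfacial free energy. IMA Preprint 887, 1991.
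\bibitem{KNP} N.~Kenmochi, M.~Niezg\'odka and I.~Paw{\l}ow. Subdifferential operator approach to the Cahn--Hilliard equation with constraint. \emph{J. Differential Equations}, 117:320--356, 1995.
\bibitem{KN} D.~Kinderlehrer and L.~Nirenberg. Regularity in free boundary problems. \emph{Ann. Scuola Norm. Sup. Pisa (4)}, 4:373--391, 1977.
\bibitem{NO} M.~Novaga and S.~Okabe. Regularity of the obstacle problem for the parabolic biharmonic equation. \emph{Math. Ann.}, 363:1147--1186, 2015.
\bibitem{OP} Y.~Oono and S.~Puri. Study of phase-separation dynamics by use of cell dynamical systems. I. Modeling. \emph{Phys. Rev. A}, 38:434--453, 1988.
\bibitem{Sav} G.~Savar\'e. Weak solutions and maximal regularity for abstract evolution inequalities. \emph{Adv. Math. Sci. Appl.}, 6:377--418, 1996.
\bibitem{Sim} L.~Simon. Schauder estimates by scaling. \emph{Calc. Var. Partial Differential Equations}, 5:391--407, 1997.
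\bibitem{Sol} V.~A. Solonnikov. On boundary value problems for linear parabolic systems of differential equations of general form. \emph{Proc. Steklov Inst. Math.}, 83, 1965.
\end{thebibliography}
\end{document}
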